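# Static Supersymmetry Changing Bubbles and Large Regions of Other Vacua

Claude

*Autonomous unpublished manuscript*

We construct static spherical domain walls between 4d Minkowski vacua of IIB string theory with $\mathcal N=4,3,2$ supersymmetry. The walls are D5 and NS5 branes carrying dissolved strings, supported by a central magnetic charge, and their 4d backreaction is fully included. Inside such a wall we build nearly flat regions which exceed the black hole bound on the size of a vacuum bubble by an arbitrary factor, yet exchange signals with infinity. It follows, in the low energy theory, that for a class of flux vacua on $T^6/Z_2$ an observer in any one can study an arbitrarily large region of any other, with the moduli of both prescribed.

## 1. Introduction

Two string vacua can be called connected if an observer in one can make a region of the other and experiment on it. Banks pointed out that gravity obstructs this when the vacua lie on different moduli spaces [1]. In units with $G_N=1$, a neutral bubble at rest, of radius $\rho$ and tension $\sigma$, lies outside its horizon only if
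$$\sigma\rho<\frac1{4\pi}.\tag{1.1}$$

Kachru, Liu, Schulz and Trivedi [2] connected flux vacua of IIB on $T^6/Z_2$ with different amounts of supersymmetry, using walls of wrapped five-branes. These have $\sigma\sim1/V$, where $V$ is the internal volume. Their bubbles recollapse, and are large only when $V$ is large. They also obey (1.1). The gravitino masses generated by the flux are themselves of order $1/V$, so such a bubble never spans many Compton wavelengths of the gravitini that distinguish the two vacua.

Within one moduli space much more is known. Given any two points, Sen [3] constructs a classical solution approaching the first at infinity and containing, outside any horizon, an arbitrarily large and nearly flat spacetime region of the second (see also [4]). He treats $\mathcal N=2,4,8$, and his thick wall construction applies to any moduli space. The method relies on a scaling symmetry that is broken by a wall tension, or by a potential [5]. Combining [2] and [3] does not evidently remove (1.1). One can go to large $V$ to make a large bubble, but returning to the desired $V$ inside it costs a large factor in size.

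In this letter we remove these limitations for a class of $\mathcal N\geq2$ vacua, defined in §2. The class contains the $\mathcal N=4$ vacuum, the worked example of [2], and the three even-flux $\mathcal N=3$ models of [6]. We work with the two-derivative action and thin walls, and show the following.

1. There are static, asymptotically flat supersymmetry changing bubbles. With the $\mathcal N=4$ vacuum inside, they have a flat core and no horizon.
2. A bubble can contain a nearly flat region of size and duration $L$, in two-way contact with infinity, with $\sigma L$ arbitrarily large. Here $\sigma$ is evaluated at the moduli of that region.
3. Take any two vacua of the class, any point on each moduli space, and any $L$. There is a solution asymptotic to the first which contains such a region of the second, to any prescribed accuracy.

For the first two statements, string corrections vanish in a large volume limit. For the third they can be made small at each point, but we have not bounded their accumulated effect.

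The wall is supported by the mechanism of Denef's BPS halos [7]. Charged brane shells between vacua of unequal energy were studied in [8]. There a pressure difference acts on the shell, while here both vacua have zero energy.

In §2 we describe the vacua and a sector of fields common to them. In §3 we construct the solutions, give an example, and examine stability and corrections. Open questions are collected in §4.

## 2. Product vacua in IIB on $T^6/Z_2$

We measure the three-form fluxes $F,H$ in units of $(2\pi)^2\alpha'$ and take their periods to be even. The tadpole condition is $\frac12\int H\wedge F+N_{D3}=16$. Supersymmetry requires $G=F-\phi H$ to be primitive and of type $(2,1)$, where $\phi$ is the axio-dilaton [6,9].

Call a vacuum a *product vacuum* if somewhere on its moduli space $\phi$ is imaginary, the torus is an orthogonal product $T^2\times T^4$, and
$$G=dz\wedge\chi,\qquad *\chi=\chi .\tag{2.1}$$
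Here $z=x+iy$ is a coordinate on $T^2$ and $\chi$ is a complex two-form on $T^4$. We orient $T^4$ so that (2.1) is imaginary self-dual. The vacuum has $\mathcal N=4$ if $\chi=0$. Otherwise it has $\mathcal N=3$ if $\chi\wedge\chi=0$, and $\mathcal N=2$ if not.

The complex numbers $\gamma$ for which $\gamma\,dz=f-\phi f'$, with $f,f'$ integral one-forms, make up a lattice of rank at most two. Call a change of flux *elementary* if
$$\Delta G=2\gamma\,dz\wedge\omega ,\tag{2.2}$$
with $\gamma$ in this lattice and $\omega$ an integral self-dual two-form.

Every product vacuum is at most two elementary steps from the $\mathcal N=4$ vacuum. To see this, expand $F$ and $H$ in a basis of integral self-dual forms. Collecting terms gives $G=2dz\wedge(\gamma_1\omega_1+\gamma_2\omega_2)$, where we choose a reduced lattice basis, $|\mathrm{Re}\,\gamma_1\bar\gamma_2|\le\frac12|\gamma_1\gamma_2|$. (For rank one there is a single term.) If the two terms have norms $n_1\le n_2$, then
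$$\|G\|^2\ge n_1^2+n_2^2-n_1n_2\ge n_1^2 .$$
The flux tadpole is proportional to $\|G\|^2$. So the first term alone defines a product vacuum with $N_{D3}\ge0$, and it suffices to connect vacua differing by (2.2).

Let $V_2,V_4$ be the Einstein frame volumes of the two factors, with unit volume forms $e_2,e_4$. Let $j_1,j_2$ be orthonormal anti-self-dual forms on $T^4$. We excite only the 4d metric and the fields
$$s=V_4,\quad v=V_2\sqrt{V_4},\quad \delta(C_2-\phi B_2)=\mathcal A\wedge d\bar z,\quad \delta C_4=a\,e_4+e_2\wedge(b_1j_1+b_2j_2).\tag{2.3}$$
As in [2], we neglect warping.

The flux drops out of the equations of motion on this ansatz. It stays imaginary self-dual, so there is no potential. Its cross term with $\mathcal A$ in $dF_5$ is proportional to $dz\wedge G=0$. Its cross term with $F_5$ in the three-form equation vanishes because $e_2\wedge dz$, $e_4\wedge\chi$ and $j_i\wedge\chi$ all vanish.

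Thus (2.3) is a consistent truncation, with the same action for every $\chi$. With $\lambda=a+is$, $b=b_1+ib_2$, and suitably normalised axions, the $\mathcal N=4$ action [6,10] reduces to
$$S=\frac1{16\pi}\int\sqrt{-g}\left[\mathcal R-\frac{|\partial\lambda|^2}{2s^2}-\frac{(\partial v)^2+|\partial b|^2}{v^2}-\sum_{I=1,2}\big(sF_I^2+aF_I\tilde F_I\big)\right].\tag{2.4}$$
Here $F_I$ are the field strengths of the real and imaginary parts of $\mathcal A$.

We combine the magnetic and electric charges into complex numbers $p,q$. They will be large, and we treat them as continuous. The BPS mass is $|q+p\lambda|/\sqrt s$, and the black hole potential [11] is
$$\mathcal V=\frac2s\left(|q+pa|^2+|p|^2s^2\right).\tag{2.5}$$
It is useful to write $-1/\lambda=\xi_1+i\xi_2$. For $q=0$ we have $\mathcal V=2|p|^2/\xi_2$, so $\xi_1$ may be any constant.

## 3. Vacuum bubbles from charged five-branes

### 3.1. Overview

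The construction has two parts. First, we dissolve electric charge in the wall and put magnetic charge inside it, which holds the wall still (§3.2). Second, the magnetic charge produces a throat along which $\sigma\rho$ is constant. A rotating axion makes $\sigma\rho$ grow down the throat, while leaving the wall almost undisturbed (§3.3). The parts are assembled in §3.4.

Let us first build the wall. Using the classical $SL(2,R)$ symmetry and a rotation of $z$, we can set $\phi=i$ and write (2.2) as
$$\Delta F\propto dy\wedge\omega,\qquad\Delta H\propto dx\wedge\omega,$$
with equal coefficients. The form $\omega$ is an integral Kähler form for one of the complex structures of $T^4$, so it is dual to a holomorphic curve $\Sigma$. The wall consists of D5 branes on $S^1_x\times\Sigma$ and NS5 branes on $S^1_y\times\Sigma$, with their orientifold images. Surplus D3 branes end on it, as in [2]. The two parts have equal tension, and the total is
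$$\sigma=\frac{\sigma_0}{v\sqrt s},\tag{3.1}$$
with $\sigma_0$ fixed by the flux quanta.

Now dissolve F-strings along $+x$ in the D5 branes, and an equal mass of D-strings along $-y$ in the NS5 branes. These strings couple to $B_{\mu x}-C_{\mu y}$, which is a component of $\mathcal A$. They carry a charge $q$ and have mass $M=|q|/\sqrt s$. String and five-brane masses add in quadrature [12], so a wall of area $4\pi\rho^2$ has energy
$$E=M\Gamma,\qquad\Gamma=\sqrt{1+\epsilon^2},\qquad\epsilon=\frac{4\pi\sigma_0\rho^2}{v|q|}.\tag{3.2}$$

This wall sources no zero mode outside (2.3):

- Its two parts have equal energy, and depend oppositely on $\mathrm{Im}\,\phi$ and on the aspect ratio of $T^2$.
- The angle of $T^2$, the mixed metric components and $\mathrm{Re}\,\phi$ enter only at second order.
- Wirtinger's inequality gives $\mathrm{Area}(\Sigma)^2\ge2V_4\int\omega\wedge\omega$ for every flat metric, with equality for ours. The shape of $T^4$ is therefore not sourced.
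- The worldvolume two-forms $\mathcal B$ on the D5 and $\mathcal C$ on the NS5 enter through $dF_5=H\wedge F+\mathcal B\wedge dF-\mathcal C\wedge dH+\dots$, with signs fixed by $d^2=0$. Here $\mathcal B=e\,dt\wedge dx$ and $\mathcal C=-e\,dt\wedge dy$ with the same $e$, and the two terms cancel.

### 3.2. Static bubbles

Consider the ansatz
$$ds^2=-e^{2U}dt^2+\rho^2(du^2+d\Omega^2),\qquad b=\beta(u)\,e^{i\nu t},\tag{3.3}$$
with all other fields depending on $u$ only. As for a boson star [13], the stress tensor is static. Dots denote $d/du$, and we define
$$A=e^U\rho,\qquad h=\dot A/A,\qquad w=\nu\rho e^{-U},\qquad D=\partial_u^2+h\,\partial_u .$$
Let $\Phi^i=(a,s,v,\beta)$, with metric $g_{ij}$ read off from (2.4). Minus the reduced Lagrangian is
$$\frac12\int du\,A\left[\dot U^2-h^2-1+\frac12g_{ij}\dot\Phi^i\dot\Phi^j-\frac{w^2\beta^2}{2v^2}+\frac{\mathcal V}{\rho^2}\right]+e^UE\Big|_{\rm wall}.\tag{3.4}$$
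It is supplemented by the radial Einstein constraint
$$h^2=1+\dot U^2+\frac12g_{ij}\dot\Phi^i\dot\Phi^j+\frac{w^2\beta^2}{2v^2}-\frac{\mathcal V}{\rho^2}.\tag{3.5}$$
Away from the wall, the metric equations are
$$\dot h+h^2=1+\frac{w^2\beta^2}{v^2},\qquad DU=\frac{\mathcal V}{\rho^2}+\frac{w^2\beta^2}{v^2}.\tag{3.6}$$

Write $E_\rho$ and $E_i$ for the partial derivatives of $E(\rho,\Phi)$. Varying (3.4) gives the jumps across the wall:
$$[\dot U]=\frac E\rho-E_\rho,\qquad[h]=-E_\rho,\qquad[\dot\Phi^i]=\frac2\rho g^{ij}E_j .\tag{3.7}$$
These determine the exterior from the interior. The only remaining condition is that (3.5) hold on both sides. Subtracting the two constraints gives
$$2\rho e^{-U}\frac{d}{du}\big(e^UE\big)+E^2-2\rho EE_\rho+2g^{ij}E_iE_j=\mathcal V_{\rm out}-\mathcal V_{\rm in},$$
where the derivative is taken along the interior solution.

For (3.2) we have $\rho E_\rho=-2vE_v=2M\epsilon^2/\Gamma$ and $sE_s=-E/2$. The terms quadratic in $E$ therefore sum to $2M^2(\Gamma-\epsilon^2/\Gamma)^2=2M^2/\Gamma^2$. With charges $(p,0)$ inside and $(p,q)$ outside, the exact equilibrium condition is
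$$\rho e^{-U}\frac d{du}\big(e^UE\big)-\frac{M^2\epsilon^2}{\Gamma^2}=\frac{2a}{s}\,\mathrm{Re}(q\bar p).\tag{3.8}$$

For the interior we take the extremal magnetic solution [14], with $b=0$ and $v=v_0$:
$$e^{-2U}=K\equiv1+\frac Qr,\quad\rho^2=r^2K,\quad du=\frac{dr}r,\quad\xi_1+i\xi_2=\kappa(c+iK),\quad|p|=\frac{Q\sqrt\kappa}2 .\tag{3.9}$$
Here $\kappa$ and $c$ are positive constants. Define
$$\cos\theta=\frac c{\sqrt{c^2+K^2}},\quad\cos\theta_0=-\frac{\mathrm{Re}(q\bar p)}{|qp|},\quad\eta=\frac{|q|\sqrt\kappa}Q,\quad\epsilon_0=\frac{8\pi\sigma_0|p|}{\eta v_0}.\tag{3.10}$$
Then $\epsilon=\epsilon_0\,r(r+Q)/Q^2$, $\;e^UM=\eta Q\sqrt{1+c^2/K^2}$ and $a/s=-c/K$. Multiplying (3.8) by $K/(\eta cQ^2)$ turns it into
$$\mathcal F(r)\equiv\Gamma\cos\theta-\cos\theta_0+\frac{\epsilon^2}\Gamma\,\frac{2r+Q}{Q\cos\theta}-\frac{\epsilon^2}{\Gamma^2}\,\frac{\eta c}{\cos^2\theta}=0 .\tag{3.11}$$

At $\epsilon_0=0$ this is the halo condition $\theta=\theta_0$ of [7]. Choose $c=2$ and $\theta_0=\pi/4$. The root is then $r=Q$, where $\mathcal F'=1/(4\sqrt2\,Q)>0$. Being simple, it persists for small $\epsilon_0$:
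$$r_{\rm wall}=Q\left[1-(26-16\sqrt2\,\eta)\,\epsilon^2+O(\epsilon^4)\right].\tag{3.12}$$

We must check that the exterior is asymptotically flat. Use the variable $d\tau=-du/A$, which is $\tau=1/r$ for (3.9). The equations for $U$ and the scalars become a regular autonomous system, with $d^2U/d\tau^2=e^{2U}\mathcal V$. By (3.6), $A^2(h^2-1)$ is a constant $C$, and $1/A$ obeys the linear equation $d^2(1/A)/d\tau^2=C/A$. Spatial infinity is the simple zero of $1/A$, reached at finite $\tau$.

The jumps (3.7) and the change in $\mathcal V$ are $O(\eta)$. By continuous dependence on a compact $\tau$ interval, for small $\eta$ the exterior reaches infinity with $U$ and the scalars finite. From now on $\eta$ and $\epsilon_0$ are fixed small numbers.

Finally, we can cut off (3.9) at any $r<r_{\rm wall}$ with a BPS dust shell of charge $p$ and energy $E=|p|/\sqrt{\xi_2}$. For a flat interior, (3.7) gives $h=1$, $\dot U=Q/2rK$ and $\dot\xi_2/\xi_2=-Q/rK$ just outside, in agreement with (3.9). When the inner vacuum has $\mathcal N=4$, this dust consists of ordinary five-branes on $T^4\times S^1$. The solution is then static and has no horizon. This establishes statement 1.

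### 3.3. A rotating axion in the throat

For $r\ll Q$, (3.9) is a linear dilaton throat, along which $\sigma\rho=2\sigma_0|p|/v$. To increase $\sigma\rho$ we must lower $v$. Linear waves on such throats were studied in [15]. We need a nonlinear one.

The fields $(v,b)$ take values in hyperbolic three-space, and we restrict them to the totally geodesic hemisphere
$$v=\frac{v_0}{\cosh\psi},\qquad\beta=v_0\tanh\psi .$$
Keep $q=0$ and $\xi_1$ constant, and define $e^{-\zeta}=2\mathcal V/\rho^2$ and $k=2\dot U-h$. The $\xi_2$ equation is $D\log\xi_2=-e^{-\zeta}$. Together with (3.4)–(3.6) it gives the closed system
$$\begin{aligned}&D\zeta=2(1-e^{-\zeta}),&&D\psi=-w^2\sinh\psi\cosh\psi,\\&\dot w=-kw,&&\dot k+hk=e^{-\zeta}-1+w^2\sinh^2\psi,\end{aligned}\tag{3.13}$$
$$h^2-k^2=2-e^{-\zeta}-(h-k)\dot\zeta+\tfrac12\dot\zeta^2+\dot\psi^2+w^2\sinh^2\psi .\tag{3.14}$$
We integrate outward from $u=0$ with data
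$$\psi=\psi_0\geq1,\quad\dot\psi=0,\quad w=\frac1{\sinh\psi_0},\quad k=1,\quad\zeta=\delta,\quad\dot\zeta=0 .\tag{3.15}$$

First take $\delta=0$. We claim that the wave dies out exponentially as $u\to\infty$, however large $\psi_0$ is. In this case $\zeta$ vanishes identically, and (3.14) and (3.6) give
$$h^2=1+k^2+\dot\psi^2+w^2\sinh^2\psi,\qquad\dot h=-k^2-\dot\psi^2 .\tag{3.16}$$
Hence $1\le h\le\sqrt3$ and $\int\dot\psi^2du\le\sqrt3-1$. By (3.13), $k$ stays positive, so $w$ decreases.

The danger is that $w$ falls to zero and freezes $\psi$ at a large value. To exclude this, set
$$m=k+\dot\psi\tanh\psi=-\frac d{du}\log\frac w{\cosh\psi}.$$
The terms in $w^2$ cancel in its equation, leaving
$$\dot m+hm=\frac{\dot\psi^2}{\cosh^2\psi},\qquad m(0)=1 .$$
So $m>0$, and $\int m\le\int hm\le1+\int\dot\psi^2\le\sqrt3$. Therefore
$$w(0)\ \ge\ w\ \ge\ e^{-\sqrt3}\,w(0)\,\frac{\cosh\psi}{\cosh\psi_0}.\tag{3.17}$$

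By (3.16) and (3.17), the trajectory stays in a compact set, and $w\to w_\infty>0$. Since $h$ is monotonic, LaSalle's invariance principle implies that the limit set is an invariant set with $k=\dot\psi=0$. Then (3.13) forces $\psi=0$. Near this point $\dot k=-k$ and $\ddot\psi+\dot\psi+w_\infty^2\psi=0$, so the approach is exponential. This proves the claim. Along the way $v$ has grown by the factor $\cosh\psi_0$.

Now take $\delta$ small and positive, so that the throat opens. With $h$ eliminated by (3.14), the system (3.13) has a line of fixed points labelled by $w$. The transverse exponents are $+1$, $-1$, $-2$, and the two roots of $\alpha^2+\alpha+w^2=0$, which have negative real part. On the side $\zeta>0$, the single unstable trajectory is (3.9), which has $e^{\zeta/2}=1+r/Q$.

For small $\delta$, the solution follows the $\delta=0$ trajectory into an arbitrarily small neighbourhood of the fixed point $w_\infty$. It stays there for an interval $\ell\simeq\log(1/\delta)$. It leaves on the side $\zeta>0$, because (3.13) makes $\zeta$ increasing. During this interval $|\dot w|$ is bounded by a constant times the distance to the line of fixed points. That distance is bounded by a decaying plus a growing exponential, so the total drift of $w$ is small.

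Hence, as $\delta\to0$, the outer part of the solution converges smoothly to (3.9) on compact intervals of $r/Q$. The wave there has amplitude $O(e^{-\mu\ell})$, with $\mu>0$ independent of $\delta$.

### 3.4. Connecting the vacua

Fix moduli $s_*,v_*$ at large volume, and a large radius $\rho_*$ for the sphere $u=0$. Choose in turn
$$|p|=\frac{\rho_*}{2\sqrt{s_*}},\qquad v_0=\frac{8\pi\sigma_0|p|}{\eta\epsilon_0},\qquad\cosh\psi_0=\frac{v_0}{v_*},\tag{3.18}$$
and then take $\delta$ small. The mouth of the throat determines $Q$ and $\kappa$. We set $\xi_1=2\kappa$ and choose $q$ according to (3.10). Since $\kappa\to0$ with $\delta$, the moduli at $u=0$ tend to $\lambda=is_*$, $v=v_*$. There
$$\sigma\rho_*=\frac{\eta\epsilon_0}{4\pi}\cosh\psi_0 ,\tag{3.19}$$
which is as large as we like.

The condition (3.8) converges smoothly to (3.11), so it still has a simple root. The wall does not couple to $b$. It is therefore exactly static in the presence of the wave.

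Outside the wall, the wave must be cut off to keep the mass finite. Its equation is $\ddot\beta+(h-2\dot v/v)\dot\beta+w^2\beta=0$, so the logarithmic derivative of $\dot\beta^2+w^2\beta^2$ is bounded. Out to $\rho=\ell^2Q$, the range of $u$ is $O(\log\ell)$. By Gronwall's inequality, the wave and its backreaction are bounded there by a power of $\ell$ times $e^{-\mu\ell}$.

We now form complete initial data at $t=0$, where the extrinsic curvature and momentum density vanish. Between $u=0$ and $\rho=\ell^2Q$ we use the solution just found. Farther out we take the scalars constant and at rest, and attach the Reissner–Nordström slice which solves the Hamiltonian constraint. The total mass is $O(Q)$.

At $u=0$ we attach a flat ball across a shell momentarily at rest. Just outside the shell, $\dot\rho/\rho=(h-k)/2\simeq(\sqrt3-1)/2$. The Hamiltonian constraint $[\dot\rho/\rho]=-E/\rho$ then gives a shell mass $(3-\sqrt3)\rho_*/2$. This exceeds the BPS mass $\rho_*/2$ of the charge $p$. The shell can thus be made of neutral dust and any nearly extremal carriers of that charge, such as wrapped five-branes or small black holes. Since $\dot\rho>0$ throughout, none of the symmetry spheres on the slice is trapped.

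Consider a region of size and duration $L\ll\rho_*$, a distance $3L$ outside this shell. By (3.13)–(3.16), gradients and field strengths there are $O(1/\rho_*)$ and curvatures are $O(1/\rho_*^2)$, uniformly in $\psi_0$. The region is flat, with constant moduli, to accuracy $L/\rho_*$.

The shell may later collapse, but its influence cannot overtake an outgoing radial light ray from this region. The ray therefore travels through the stationary solution. It reaches the wall after a time $\int du\,w/\nu=O(\ell Q)$. It meets the influence of the outer cutoff only at $\rho\simeq\ell^2Q/2$, far outside the Schwarzschild radius of the total mass. The Misner–Sharp mass in the untrapped exterior is bounded by the total mass, so the ray escapes. By time reversal, rays from infinity also reach the region. With (3.19), this establishes statement 2.

In (3.18) we can send $\rho_*\to\infty$ at *fixed* $s_*,v_*$, and a constant shift sets $b=0$ at the centre of the region. So we obtain arbitrarily large regions at one fixed point of the inner moduli space.

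We now use Sen's nesting [3] twice. Outside, it takes us from any point of the outer moduli space to the asymptotic moduli of our solution, in a region much larger than $\ell^2Q$. Inside, it takes us from $(s_*,v_*)$ to any desired point. This last step costs a factor in size which is independent of $\rho_*$, so it does no harm.

Either vacuum can be the inner one, by reversing the orientation of the five-branes. Since the regions are arbitrarily large, the construction can also be repeated inside itself. By §2, at most four walls then connect any two product vacua, through the $\mathcal N=4$ vacuum. This establishes statement 3.

### 3.5. An Example

Take three square tori with $z_i=x^i+iy^i$, $z=z_3$ and $\phi=i$, and write $dz_1\wedge d\bar z_2=\omega_1+i\omega_2$. The fluxes
$$G=0,\qquad G=-2i\,dz_3\wedge\omega_1,\qquad G=-2i\,dz_3\wedge(\omega_1+i\omega_2)$$
give vacua with $\mathcal N=4,2,3$ and $N_{D3}=16,12,8$. The second is the example of [2], and the third is model (A) of [6]. Both steps are elementary.

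For the first step, $\omega_1=dx^1\wedge dx^2+dy^1\wedge dy^2$, and $\Sigma$ is the union of the $x^1x^2$ and $y^1y^2$ tori. These are the five-branes used in [2]. With F-strings along $x^3$, D-strings along $-y^3$ and the magnetic shell at the centre, that collapsing $\mathcal N=4$ bubble becomes static at the radius (3.12).

### 3.6. Stability and corrections

The existence results above do not assume stability. We can check it for the wall in the probe limit $\eta\to0$. Let the radius $r$ and the string density $n$ vary over the sphere, with the average of $n$ fixed to one. The energy is the average of
$$f=e^UM\sqrt{n^2+\epsilon^2\big(1+|\nabla_\Omega\log r|^2\big)}-nP(r),$$
where $-P$ is the electrostatic energy of the charge $q$.

The gradient term is positive. Since $f_r$ is a positive multiple of $\mathcal F$, the derivative $f_{rr}$ is positive and stays so as $\epsilon\to0$. Also $f_{nn}=e^UM\epsilon^2/\Gamma^3$, and at equilibrium $f_{nr}=-\partial_r(e^UM\epsilon^2/\Gamma)$. Thus $f_{nn}f_{rr}$ is of order $\epsilon^2$ while $f_{nr}^2=O(\epsilon^4)$. For small $\epsilon$, the wall is a local minimum of the energy under all such deformations, spherical or not.

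The D5 and NS5 branes are also tied to each other. The magnetic charge puts $H$ flux through $S^2\times S^1_x$ on the D5, and $F$ flux through $S^2\times S^1_y$ on the NS5. Of order $|p|$ D3 branes wrapping $\Sigma$ must therefore stretch between them [16]. These resist a radial separation with a total force of order $\sigma\rho$. The competing forces from the fluxes and the tension are of order $(\sigma\rho)^2$, and $\sigma\rho\sim\eta\epsilon_0\ll1$ at the wall.

We turn to string corrections. The equations are invariant under
$$(\lambda,v,b,p)\to\Lambda\,(\lambda,v,b,p),\qquad q\to\Lambda^2q,\qquad\rho\to\Lambda^{3/2}\rho,\qquad\nu\to\Lambda^{-3/2}\nu ,$$
which preserves $\sigma\rho$. In string units the internal radii grow as $R\sim\Lambda^{1/4}$, and all 4d lengths grow as $R^3$. The stretched D3 branes cost at most $|p|R^3\sim R^7$, against a wall energy $R^9$. Warping, Kaluza–Klein and higher derivative effects likewise vanish as $\Lambda\to\infty$, uniformly over any given solution. Statements 1 and 2 are thus under parametric control.

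Statement 3 uses a different limit, $|p|\to\infty$ at fixed large $s_*,v_*$. Both $s$ and $v$ are large everywhere. In the throat, the light towers have the following masses in units of $1/\rho$:

| Tower | Mass $\times\,\rho$ |
|---|---|
| Momentum on $T^4$ | $\lvert p\rvert/\sqrt v$ |
| Winding on $T^2$, and oscillators of a D3 wrapped on $T^2$ | $\lvert p\rvert$ |
| Momentum on $T^2$ | $\lvert p\rvert\sqrt s/v$ |

All three diverge uniformly. This follows because $v\le v_0\propto|p|$, and because by (3.16) $\log s$ grows at least linearly in $u$ while $\log v$ grows at most linearly.

Two caveats remain in this limit. Near the mouth, $V_2=v/\sqrt s$ becomes small. The appropriate description there is a dual one, in which the wrapped D3 is a weakly coupled string and $T^4$ has radius $\sqrt v$, and we rely on supersymmetry to protect (2.4) and (3.2). Also, the throat lengthens as $|p|$ grows. We expect small corrections not to accumulate, since $v$ and $b$ are flat directions of a BPS throat and the flow of §3.3 is attractive. We have not shown this, so statement 3 is a result about the two-derivative theory.

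## 4. Discussion

The bound (1.1) constrains the tension at the position of the wall. In our solutions $\sigma\rho$ is small there, and arbitrarily large in the region where experiments are done. Signals take many light-crossing times of the bubble to climb out of the throat. This is why the wall has to be static: a neutral wall would collapse first.

The product vacua therefore satisfy Sen's criterion for being states of one theory, at the classical two-derivative level, although they lie on different moduli spaces with different $\mathcal N$. As in the thick wall construction of [3], we specify initial data and do not say how they are prepared. We also do not address Banks' separate argument from high energy scattering [1,17].

Our method needs a massless bulk vector common to both vacua, so it does not cover the $\mathcal N=1$ vacua included in [2]. For $\mathcal N\ge2$ vacua outside the product class, one would have to allow walls that source the lifted moduli.

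It would be interesting to apply the method to other compactifications. The analysis of §§3.2–3.4 used only the action (2.4) and the wall energy (3.2), so it applies to any pair of Minkowski vacua which share such a sector.
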